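\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\perms}{\mathfrak S}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\PD}{\mathrm{PD}(1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the long cycles of separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cycles of a large uniform separable permutation are macroscopic: a typical point lies in a cycle whose length is of the order of the size $n$. Moreover, the cycles share any typical window of length $K_n$, with $1\ll K_n\ll n$, according to the Poisson--Dirichlet law. The same holds for all substitution-closed classes in the standard regime and for samples of the Brownian separable permutons, even after composition with an arbitrary deterministic permutation.
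\end{abstract}

\maketitle

\section{Introduction}

Write $\perms_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. A permutation can be viewed as a diagram of $n$ points, or as a map to be iterated. Pattern avoidance concerns the diagram, while the cycle type concerns the map, and information passes poorly from one to the other. This paper studies the long cycles of the pattern-avoiding permutations whose diagrams converge to the Brownian separable permuton.

\subsection{Separable permutations and their limit}
The \emph{separable} permutations are generated from a single point by the direct sum $\oplus$ and the skew sum $\ominus$. Equivalently, they avoid $2413$ and $3142$. Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} found the scaling limit $\mu^{1/2}$ of their diagrams. It belongs to a family $(\mu^p)_{0<p<1}$ of random measures on the square, which also arise from many other classes \cite{BBFGMP}. Maazoun \cite{Maazoun} proved that $\mu^p$ is carried by the graph of a random measure-preserving map of $[0,1]$. It is natural to ask what happens when this map, or its discrete counterpart, is iterated.

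Throughout, $\sigma_n\in\perms_n$ follows one of two \emph{standard models}.
\begin{enumerate}[label=(\alph*)]
\item It is uniform in a substitution-closed class containing $12$ and $21$. The generating series $A$ of the simple permutations of size at least $4$ in the class has radius of convergence $R>0$, and $A'(R^-)>2/(1+R)^2-1$. This is the standard case of \cite{BBFGMP}. It covers separable permutations ($A=0$) and every such class with finitely many simple permutations.
\item It is the pattern of $n$ independent points of $\mu^p$. Equivalently, it is encoded by a uniform binary tree with $n$ leaves and independent signs of bias $p$.
\end{enumerate}

\subsection{Cycles of random permutations}
For a uniform element of $\perms_n$, the ranked cycle lengths divided by $n$ converge to the Poisson--Dirichlet law $\PD$; see \cite{ABT}. This law also appears for random transpositions \cite{Schramm}, Mallows permutations \cite{GP}, feedback shift registers \cite{ACH} and standardized permutations \cite{Guerder}.

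For pattern-avoiding permutations, attention has mostly gone to fixed points. See \cite{HRS} for patterns of size three, and \cite{Vatter,DGPS} for separable derangements. Mukherjee \cite{Mukherjee} deduces short cycle counts from a permuton limit, under a regularity assumption that the singular measures $\mu^p$ do not meet. We know of no earlier result on the long cycles of separable permutations.

The recursive structure alone does not produce long cycles. Swap the two children of each vertex of a complete binary tree independently with probability $1/2$. The resulting permutation of the $n$ leaves is separable, and a typical leaf lies in a cycle of length $n^{1/2+o(1)}$ (see \cite{AV} for this model).

\subsection{Macroscopic cycles}
Let $X$ be uniform in $[n]$ and independent of everything else. Our main theorem is the following. The case $\rho=\mathrm{id}$ is the one of interest, but the proof needs arbitrary $\rho$.

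\begin{theorem}\label{thm:macro}
For each standard model there is a constant $C$ such that, for all $n$, all $\rho\in\perms_n$ and all $\eps\in(0,1)$,
\[
\Prob\big(\text{the cycle of $\rho\circ\sigma_n$ through $X$ has length less than }\eps n\big)\le C\exp\big(-(\log\tfrac1\eps)^{1/40}\big).
\]
\end{theorem}

\subsection{The Poisson--Dirichlet law}
The permutation \emph{induced} on a subset of $[n]$ is the first-return map to that subset. Its cycles are the traces of the original cycles. Below, additions are modulo $n$.

\begin{theorem}\label{thm:PD}
Let $\sigma_n$ follow a standard model and let $\rho_n\in\perms_n$ be deterministic.
\begin{enumerate}
\item For fixed $k$, the permutation induced by $\rho_n\circ\sigma_n$ on $X+1,\dots,X+k$ converges in law to a uniform element of $\perms_k$.
\item If $K_n\to\infty$ and $K_n=o(n)$, the ranked cycle lengths of the permutation induced on $X+1,\dots,X+K_n$, divided by $K_n$, converge in law to $\PD$.
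\end{enumerate}
\end{theorem}

For instance, two consecutive positions of a uniform separable permutation are typically in the same cycle with probability tending to $1/2$. We also get the order of each of the longest cycles.

\begin{corollary}\label{cor:long}
Let $\lambda_k(n)$ be the length of the $k$-th longest cycle of $\rho_n\circ\sigma_n$. For every $k$,
$\lim_{\eps\to0}\limsup_{n}\Prob(\lambda_k(n)<\eps n)=0$.
\end{corollary}

\subsection{Comments and perspectives}
We expect Theorem~\ref{thm:PD}(2) to hold also for $K_n=n$, but we do not prove this. Our argument shows that cycles are evenly spread inside typical regions of size $o(n)$. It does not exclude that $[n]$ splits into several macroscopic parts which are nearly invariant. This is closely related to the ergodicity of the map of \cite{Maazoun}, which we leave open.

The proof of Theorem~\ref{thm:macro} follows the density of the cycle of $X$ in the nested subtrees containing $X$. We show that this density changes by a summable amount from one scale to the next. The permutation induced on a subtree is an independent copy of the model, composed with a permutation about which nothing is known. This is why $\rho$ is arbitrary.

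Two ingredients are borrowed. Small entropy increments are a classical way to show that a Markov chain forgets its starting point \cite{KV,BDKY}. Invariance under local rewiring is the usual source of $\PD$ \cite{Schramm,ACH}.

Section~\ref{sec:defs} sets up the tree encoding and the basic estimates. Section~\ref{sec:return} shows that orbits do not return early, and Section~\ref{sec:sep} that nearby points separate quickly. Theorem~\ref{thm:macro} is proved in Section~\ref{sec:equi}, and Theorem~\ref{thm:PD} and its corollary in Section~\ref{sec:PD}.

\section{Definitions}\label{sec:defs}

The constants $c,C>0$ depend only on the model and may change from line to line.

\subsection{Trees of substitutions}
A \emph{shape} is a permutation whose entries are declared either \emph{free} or \emph{atoms}. Given a law on shapes, draw a shape, substitute an independent shape for each free entry, and repeat. This builds a Galton--Watson tree. When the tree is finite, its atoms form a permutation $\sigma$. In both standard models, $\sigma_n$ is such a $\sigma$ conditioned on having size $n$. A similar encoding is used in \cite{BBFS}.

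In model (b), the shape is a single atom with probability $1/2$. It is $12$ or $21$, with two free entries, with probabilities $p/2$ and $(1-p)/2$.

In model (a), the substitution decomposition \cite{AA} writes each member of the class uniquely as
\[\alpha_1*(\alpha_2*(\cdots(\alpha_r*\zeta))),\qquad r\ge0.\]
Here the operations alternate between $\oplus$ and $\ominus$, and the $\alpha_i$ are arbitrary members. The last term $\zeta$ is a single point, or a simple permutation inflated by arbitrary members. Replacing the arbitrary members by free entries defines the shapes. Their generating series is $\frac{1+x}{1-x}(z+A(x))$, where $z$ counts atoms and $x$ free entries. By assumption, some $x_0<\min(R,1)$ solves $A'(x_0)=2/(1+x_0)^2-1$. Put $z_0=x_0\frac{1-x_0}{1+x_0}-A(x_0)>0$, and give a shape with $a$ atoms and $f$ free entries the probability $z_0^ax_0^{f-1}$. These probabilities sum to $1$, and each member of size $n$ is produced with probability $z_0^n/x_0$.

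In both models the number of free entries has mean $1$, and the size of the shape has an exponential moment. Two free entries occur in increasing position with positive probability, and also in decreasing position. Every separable permutation has positive probability.

Let $w_m=\Prob(|\sigma|=m)$ and $w(z)=\sum w_mz^m$. By the smooth implicit-function schema \cite[Theorem VII.3]{FS}, $w$ is analytic in a $\Delta$-domain at $1$, with $w(z)=1-c\sqrt{1-z}+O(1-z)$. In particular $w_m\asymp m^{-3/2}$.

\subsection{A few facts about one or two points}
Draw a shape and inflate its free entries by independent copies of $\sigma$. For an entry $j$, let $a_1,\dots,a_4$ be the total sizes of the other entries lying to its south-west, north-west, south-east and north-east. Define
\[\Phi(z_1,\dots,z_4)=\E\sum_{j\text{ free}}z_1^{a_1}z_2^{a_2}z_3^{a_3}z_4^{a_4},\]
and define $\Lambda$ in the same way with a sum over atoms. Then $\Phi$ generates a probability law on $\mathbb N^4$. Let $V_h$ be a sum of $h$ independent vectors with this law.

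Fix a finite tree $\beta$, and let $a\in\mathbb N^4$ satisfy $|a|+|\beta|=m$. Consider the vertices of $\sigma_m$ at depth $h$ whose subtree is $\beta$ and whose four surrounding quadrants contain $a_1,\dots,a_4$ points. Decomposing along the ancestral line, their expected number is
\begin{equation}\label{eq:spine}
\Prob(V_h=a)\,\Prob(\sigma=\beta)/w_m .
\end{equation}
To count atoms instead of vertices, one adds a last step weighted by $\Lambda$.

Each quadrant contains a free entry with positive probability. Hence, for $\theta\in[-\pi,\pi]^4$ and some $c_k>0$,
\[\Phi(e^{i\theta})=1-\sum_kc_k\sqrt{-i\theta_k}+O(|\theta|),\qquad|\Phi(e^{i\theta})|\le e^{-c\sum_k|\theta_k|^{1/2}}.\]
Fourier inversion gives, uniformly in $a$,
\begin{equation}\label{eq:llt}
\Prob(V_h=a)=h^{-8}\Big(\prod_kg_k(a_k/h^2)+O(1/h)\Big),\qquad g_k(x)=\frac{c_k}{2\sqrt\pi}\,x^{-3/2}e^{-c_k^2/4x}.
\end{equation}

Write $\Phi(z)=\Phi(z,z,z,z)$ and likewise $\Lambda(z)$. On a small enough $\Delta$-domain, $|\Phi(z)|\le1$ and $|\Lambda(z)\Phi(z)^h-\Lambda(1)|\le C(h+1)|1-z|^{1/2}$. The transfer theorem \cite[Theorem VI.3]{FS} gives, for $m\ge1$,
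\begin{equation}\label{eq:coef}
[z^m]\Phi\le Cm^{-3/2},\qquad [z^m]\Lambda\Phi^h\le C(h+1)m^{-3/2},\qquad[z^m]\frac1{1-\Phi}\le Cm^{-1/2}.
\end{equation}

Let $q_m(i,j)=\Prob(\sigma_m(i)=j)$. The \emph{$\eps$-bulk} of an interval is what remains after removing a fraction $\eps$ at each end.

\begin{lemma}\label{lem:lower}
There are constants $C_0\ge1$ and $d_0$ with the following property. Put $\gamma(\eps)=\eps^{C_0}$. Let $\eps$ be small, let $m\ge\eps^{-C_0}$, and let $i,j$ lie in the $\eps$-bulk of $[m]$.
\begin{enumerate}
\item We have $q_m(i,j)\ge\gamma(\eps)/m$.
\item If $d_0\le d\le\eps^2m$ and both $i'-i$ and $j'-j$ lie in $[d,4d]$, then
\[\Prob(\sigma_m(i)=j,\ \sigma_m(i')=j')\ge\gamma(\eps)/(md).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a_1,\dots,a_4\in[\eps m/8,m]$. Summing \eqref{eq:llt} over $\sqrt{\eps m}/4\le h\le\sqrt{\eps m}/3$ gives $\sum_h\Prob(V_h=a)\ge\eps^Cm^{-7/2}$.

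Let $|\beta|\le\eps m/4$. A subtree $\beta$ has first position $i$ and first value $j$ when $a_1+a_2=i-1$, $a_1+a_3=j-1$ and $|a|=m-|\beta|$. At least $c\eps m$ solutions have all coordinates at least $\eps m/8$. By \eqref{eq:spine}, the expected number of such subtrees is at least
\begin{equation}\label{eq:place}
\eps^Cm^{-1}\,\Prob(\sigma=\beta).
\end{equation}
Taking for $\beta$ a single atom proves (1).

For (2), we prescribe the last common ancestor of the two points. Fix a shape with two free entries in increasing position, and fix the inflations of its other entries. Give these two entries sizes $b,b'\in[10d,20d]$. Put the first point at distances $u,v\in[d/4,d/2]$ from the right and top sides of the first entry. The place of the second point in the second entry is then determined. Both points lie in the $\frac1{100}$-bulk of their entries.

There are at least $cd^4$ choices of $(b,b',u,v)$, and they give disjoint events. By (1), each has weight at least $c\,w_bw_{b'}d^{-2}\ge cd^{-5}$. We conclude by \eqref{eq:place}, applied with $\eps/2$.
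\end{proof}

\subsection{Blocks}
Fix $\rho\in\perms_n$ and put $S=\rho\circ\sigma_n$ and $X_s=S^s(X)$. Each $X_s$ is uniform and independent of $\sigma_n$.

A \emph{block} is a single atom, or the set of atoms descending from a vertex. We identify it with its interval of positions. Its \emph{content} is the corresponding subtree. For real $K\ge1$, the \emph{$K$-blocks} are the maximal blocks with at most $K$ points. They partition $[n]$, and $B_K(x)$ denotes the one containing $x$.

Let $\F_K$ be generated by the tree above the $K$-blocks and by their sizes. Given $\F_K$, the contents are independent, and a block of size $m$ contains a copy of $\sigma_m$. The image $S(b)$ of a $K$-block $b$ is $\F_K$-measurable. The kernel
\[Q_K(x,y)=\Prob(S(x)=y\mid\F_K)\]
is doubly stochastic. A step from $x$ to $y$ is called \emph{$(K,M)$-regular} if $Q_K(x,y)\le M/K$.

\begin{lemma}\label{lem:blocks}
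Let $1\le K\le n$ and $M\ge2$.
\begin{enumerate}
\item We have $\Prob(|B_K(X)|\le K/M)\le CM^{-1/2}$.
\item The step from $X_0$ to $X_1$ is $(K,M)$-regular with probability at least $1-CM^{-1/10}$.
\item The expected entropy of $Q_K(X,\cdot)$ is at least $\log K-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $K<n$. A $K$-block of size $b\le K/2$ is an entry of a vertex of size $s>K$. By \eqref{eq:spine} and \eqref{eq:coef}, the expected number of these blocks is at most
\[Cb^{-3/2}n^{3/2}\sum_{K<s\le n}s^{-3/2}(1+n-s)^{-1/2}\le Cn\,b^{-3/2}K^{-1/2}.\]
Multiply by $b/n$ and sum over $b\le K/M$.

(2) Let $I$ be uniform in $[m]$. We claim that
\begin{equation}\label{eq:dens}
\Prob\big(q_m(I,\sigma_m(I))>M/m\big)\le CM^{-1/5}.
\end{equation}
We may assume $M\le m$. Put $h_0=\sqrt m\,M^{-1/10}$. By \eqref{eq:coef}, the point $I$ has depth less than $h_0$ with probability at most $Ch_0^2/m=CM^{-1/5}$. By \eqref{eq:llt}, for any $i,j$,
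\[\Prob(\sigma_m(i)=j,\ i\text{ has depth at least }h_0)\le Cm^{5/2}h_0^{-7}=CM^{7/10}/m.\]
At most $m^2/M$ pairs $(i,j)$ satisfy $q_m(i,j)>M/m$. So deep points contribute at most $CM^{-3/10}$, which proves \eqref{eq:dens}. Now apply (1) and \eqref{eq:dens}, both with $\sqrt M$.

(3) The expected entropy is $-\E\log Q_K(X_0,X_1)$. Integrate the tail bound (2).
\end{proof}

Given $\F_K$ and $B_K(X)$, the point $X$ is uniform in its block. So (1) also shows that $X$ is unlikely to be close to an end of that block.

\begin{lemma}\label{lem:kick}
For each $K$-block $b$, let $E_b$ be an event, $x_b$ a point of $b$, and $A_b$ a set of at most $a$ points. Assume that these depend only on $\F_K$, the contents of the other blocks, and independent randomness. If the $E_b$ are disjoint, then
\[\Prob\big(\exists b:\ E_b\text{ holds},\ S(x_b)\in A_b,\text{ and this step is $(K,M)$-regular}\big)\le aM/K.\]
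\end{lemma}

\begin{proof}
Given the data that determine $E_b$, $x_b$ and $A_b$, the law of $S(x_b)$ is $Q_K(x_b,\cdot)$.
\end{proof}

We always use this lemma in the same way. Suppose a trajectory visits $b$ exactly once. Its position at a given later time is then an injective function of its exit point from $b$, and this function does not involve the content of $b$. So at most $a$ exit points lead to a given target of size $a$. The lemma applies as soon as the target is also determined without the content of $b$.

\section{Orbits do not return early}\label{sec:return}

\begin{proposition}\label{prop:return}
There is a constant $C_1$ such that, for all $t\ge2$ and $1\le K\le n\exp(-C_1\log^3t)$,
\[\Prob\big(|X_s-X_{s'}|\le K\text{ for some }0\le s<s'\le t\big)\le1/t.\]
\end{proposition}

\begin{proof}
Put $t_i=2^i-1$ and $N_i=nM^{-2i}$. Let $r_0=0$ and
\[r_i=\max_{1\le u\le t_i}\Prob(|X_u-X_0|\le N_i).\]
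Suppose $N_{i+1}\ge1$. Let $u\le t_{i+1}$ and $j=\lfloor u/2\rfloor$. All times in $[0,u-1]$ are within $t_i$ of $j$. By stationarity, the block $B_{N_i}(X_j)$ contains another of the points $X_0,\dots,X_{u-1}$ with probability at most $2t_ir_i$.

Otherwise the trajectory visits this block only once. Apply Lemma~\ref{lem:kick}, with the $N_{i+1}$-neighbourhood of $X_0$ as target. Together with Lemma~\ref{lem:blocks}, this gives
\[r_{i+1}\le2t_ir_i+CM^{-1/10}+3MN_{i+1}/N_i\le2^{i+1}r_i+CM^{-1/10}.\]
Hence $r_i\le C2^{i^2}M^{-1/10}$. Take $i=\lceil\log_2(t+1)\rceil$ and $M=\exp(C\log^2t)$, so that $r_i\le t^{-3}$. For $C_1$ large we have $K\le N_i$, and a union bound over $s,s'$ concludes.
\end{proof}

\section{Nearby points separate}\label{sec:sep}

We fix some parameters, which are used again in Section~\ref{sec:equi}. Let $\eps$ be small and $\ell=\log(1/\eps)$. Assume that
\begin{equation}\label{eq:range}
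n\ge e^{\ell^{32}},\qquad ne^{-2\ell^9}\le K\le ne^{-\ell^9},
\end{equation}
and put
\[K_0=ne^{-\ell^{31}},\quad K_1=ne^{-\ell^8},\quad K_2=ne^{-\ell^7},\quad M=e^{\ell^2},\quad \delta=\eps\gamma(\eps),\quad L=\lceil\gamma(\delta)^{-2}\rceil.\]
Thus $K_0\ll K\ll K_1\ll K_2\ll n$, while $L$ is polynomial in $1/\eps$. A quantity is \emph{negligible} if it is $O(\eps^a)$ for every $a$, uniformly in $n$, $K$ and $\rho$.

\subsection{A Markov chain}
Let $S_1,S_2,\dots$ be copies of $S$ that are independent given $\F_{K_0}$. Put $Y_0=X$ and $Y_s=S_s(Y_{s-1})$. Given $\F_{K_0}$, this is a stationary Markov chain with kernel $Q=Q_{K_0}$.

Let $x_0,\dots,x_t$ lie in distinct $K_0$-blocks. Given $\F_{K_0}$, both $(X_s)$ and $(Y_s)$ follow this path with probability $n^{-1}\prod_sQ(x_s,x_{s+1})$. So Proposition~\ref{prop:return} also holds for $Y$ at all scales at least $K_0$. In particular,
\begin{equation}\label{eq:noreturn}
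\Prob\big(|Y_s-Y_{s'}|\le3K_2\text{ for some }0\le s<s'\le M\big)\text{ is negligible.}
\end{equation}
Lemma~\ref{lem:kick} applies to $Y$ at any scale at least $K_0$. The content of a block then means its contents in all the copies of $S$.

\subsection{A contraction on pairs}
For a function $f$ on unordered pairs of distinct points of $[m]$, let
\[P_mf(\{j,j'\})=\E f(\{\sigma_m^{-1}(j),\sigma_m^{-1}(j')\}).\]
This operator is doubly stochastic. Increase $d_0$ to a power of two. Call a pair \emph{good} if its left point is in the $\delta$-bulk and its two points are at distance at least $d_0$.

\begin{lemma}\label{lem:contract}
Let $m\ge K_2/M$, and let $f$ vanish on pairs at distance greater than $K_1$. Then
\[\|P_mf\|_2^2\le\|f\|_2^2-c\gamma(\delta)\,\|f\mathbf 1_{\mathrm{good}}\|_2^2 .\]
\end{lemma}

\begin{proof}
For $2^k\ge d_0$, let $D_k$ be the set of good pairs with distance in $[2^k,2^{k+1})$. We only need $2^k\le2K_1$, and then $|D_k|=2^kN$, where $N\ge m/2$ is the size of the bulk. Let $f_k$ be the root mean square of $f$ on $D_k$. It vanishes when $2^k>K_1$.

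The difference $\|f\|_2^2-\|P_mf\|_2^2$ is the sum, over all pairs, of the variance of $f$ at the random preimage of the pair. Take a pair in $D_k$ with $2^k\le K_1$. By Lemma~\ref{lem:lower}(2), the law of its preimage dominates $c\gamma(\delta)$ times the uniform law on $D_k$, and likewise on $D_{k+1}$. So its variance is at least $c\gamma(\delta)(f_k-f_{k+1})^2$. Hence the difference is at least $c\gamma(\delta)N\sum_k2^k(f_k-f_{k+1})^2$.

Finally, the triangle inequality gives
\[\Big(\sum2^kf_k^2\Big)^{1/2}\le\Big(\sum2^k(f_k-f_{k+1})^2\Big)^{1/2}+2^{-1/2}\Big(\sum2^kf_k^2\Big)^{1/2},\]
and $N\sum_k2^kf_k^2=\|f\mathbf 1_{\mathrm{good}}\|_2^2$.
\end{proof}

\subsection{Separation}
Let $G$ be the event that at least $L/2$ of the points $Y_1,\dots,Y_{L-1}$ lie in the $2\delta$-bulk of their $K_2$-blocks. By Markov's inequality, $\Prob(G^c)\le C\delta$. For a $K$-block $B$, put
\[\nu_x(B)=\Prob(G,\ Y_L\in B\mid\F_{K_0},\ Y_0=x).\]

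\begin{proposition}\label{prop:sep}
The quantity $\E\sum_B\nu_X(B)^2$ is negligible.
\end{proposition}

\begin{proof}
Define a second trajectory $Y'$ with $Y'_0=Y_0$. It uses a further copy of $S$ for its first step, and then the same maps $S_2,\dots,S_L$ as $Y$. Conditioning additionally on $S_2,\dots,S_L$ and using Jensen's inequality,
\[\E\sum_B\nu_X(B)^2\le\Prob(G,\ |Y_L-Y'_L|\le K).\]
Each trajectory has the law of $Y$. So by \eqref{eq:noreturn} and Lemma~\ref{lem:blocks}, we may discard the following negligible events, up to time $L$.
\begin{itemize}
\item Two points of the same trajectory are within distance $3K_2$.
\item Some step is not $(K_i,M)$-regular, for some $i\in\{0,1,2\}$.
\item Some $Y_s$ lies in a $K_2$-block smaller than $K_2/M$, or within $K_1$ of an end of its $K_2$-block.
\end{itemize}
We also discard the event that $|Y_s-Y'_s|<d_0$ for some $1\le s\le L$. Given $S_2,\dots,S_L$, the point $Y'_s$ is an injective function of $Y'_1$. So when the first step of $Y'$ is regular, this event has probability at most $2d_0LM/K_0$.

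\smallskip
\emph{Case 1: $|Y_s-Y'_s|\le K_1$ for all $s\le L$.} At each time the two points lie in the same $K_2$-block, and these blocks are distinct. Given $\F_{K_2}$, the probability of a given trajectory of the pair therefore factorizes. From time $1$ on, each factor is given by $P_m$ in the current block, followed by the bijection $\rho$.

By regularity of the first step of $Y'$, the sub-probability law of $\{Y_1,Y'_1\}$ is bounded by $2M/(nK_0)$. Its squared $\ell^2$ norm obeys the same bound. Before each later step, restrict to pairs within distance $K_1$ inside a block of size at least $K_2/M$, and multiply good pairs by $(1-c\gamma(\delta))^{-1/2}$. By Lemma~\ref{lem:contract}, the resulting operator has norm at most $1$ on $\ell^2$.

On $G$, the pair is good at least $L/2$ times. There are at most $nK_1$ possible final pairs. By Cauchy--Schwarz, this case has probability at most
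\[(1-c\gamma(\delta))^{L/4}(2MK_1/K_0)^{1/2}\le C\exp\big(-c/\gamma(\delta)+\ell^{31}\big),\]
which is negligible.

\smallskip
\emph{Case 2: there is a first time $j<L$ with $|Y_j-Y'_j|>K_1$.} Fix $j$. The block $b'=B_{K_2}(Y'_j)$ contains no other $Y'_s$. It contains no $Y_s$ with $s<j$ either, since $Y_s$ is within $K_1$ of $Y'_s$. So $Y_j$ is determined without the content of $b'$. By Lemma~\ref{lem:kick}, some $Y'_s$ with $j<s\le L$ comes within $K_1$ of $Y_j$ with probability at most $3LMK_1/K_2$. Discard this event.

The block $b=B_{K_1}(Y_j)$ now contains no other $Y_s$. It also contains no point of $Y'$. For $s<j$ this holds by the argument just given, for $s=j$ by definition of $j$, and for $s>j$ by the discarded event. So $Y'_L$ is determined without the content of $b$. By Lemma~\ref{lem:kick} again, $|Y_L-Y'_L|\le K$ with probability at most $3MK/K_1$. The sum of these bounds over $j$ is negligible.
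\end{proof}

\section{Equidistribution of the cycles}\label{sec:equi}

For a $K/2$-block $b$, let $\hat b$ be the $K$-block containing it. Define
\[\Delta_K=\frac1n\sum_{\mathcal C}\sum_b\Big||\mathcal C\cap b|-\frac{|b|}{|\hat b|}\,|\mathcal C\cap\hat b|\Big|,\]
where $\mathcal C$ runs over the cycles of $S$ and $b$ over the $K/2$-blocks. Note that $\Delta_K\le2$. Theorem~\ref{thm:macro} will follow from the summability of $\E\Delta_K$ over dyadic scales.

\subsection{The chain forgets its position inside a block}
We keep the parameters of Section~\ref{sec:sep}.

\begin{proposition}\label{prop:forget}
Given $\F_{K_0}$ and $X$, let $y,y'$ be independent and uniform in $S(B_K(X))$. There is a deterministic $t\le\eps^{-C}$ such that
\[\E\|Q^t(y,\cdot)-Q^t(y',\cdot)\|_1\le C\eps.\]
\end{proposition}

\begin{proof}
Let $H_t$ be the expected entropy of $Q^t(X,\cdot)$. It is nondecreasing, since $Q$ is doubly stochastic. By Lemma~\ref{lem:blocks}(3), $\log K_0-C\le H_1$, and $H_t\le\log n$. The total increase is thus at most $\ell^{31}+C$. So some $t$ with $1\le t\le1+(L+1)\delta^{-3}$ satisfies $H_{t+L+1}-H_t\le\delta^2$.

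This increment is the expected relative entropy of $Q^t(Y_{L+1},\cdot)$ with respect to $Q^{t+L+1}(Y_0,\cdot)$. Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\E\|Q^t(Y_{L+1},\cdot)-Q^{t+L+1}(Y_0,\cdot)\|_1\le C\delta.
\end{equation}

Let $B=B_K(Y_L)$. Let $\tilde Q$ be $Q$ with its rows indexed by $B$ set to zero, so that the chain is killed in $B$. For a given block $B$, this kernel does not depend on the content of $B$. We claim that $Q$ can be replaced by $\tilde Q$ in \eqref{eq:pinsker}.

The expected mass lost from $Y_{L+1}$ is negligible, by \eqref{eq:noreturn}. To treat $Y_0$, let $\pi_x(B')$ be the probability that the chain started from $x$ visits the $K$-block $B'$ by time $t+L$. Then $\sum_{B'}\pi_x(B')^2\le t+L+1$. The expected mass lost from $Y_0$ is at most
\[\Prob(G^c)+\E\sum_{B'}\pi_X(B')\nu_X(B')\le C\delta+(t+L+1)^{1/2}\Big(\E\sum_{B'}\nu_X(B')^2\Big)^{1/2}.\]
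By Proposition~\ref{prop:sep} this is at most $C\delta$, which proves the claim.

Let $E$ be the event that $Y_0,\dots,Y_{L-1}\notin B$, that $|B|\ge K/M$, and that $Y_L$ is in the $\eps$-bulk of $B$. Then $\Prob(E^c)\le C\eps$. On $E$, condition on $\F_K$, on $Y_0,\dots,Y_L$ and on the contents of the blocks other than $B$. This fixes $\tilde Q$, and $Y_{L+1}$ has conditional law $Q_K(Y_L,\cdot)$. By Lemma~\ref{lem:lower}(1), this law is at least $\gamma(\eps)/|B|$ at each point of $S(B)$, apart from a fraction $C\eps$ of them. So if $y$ is uniform in $S(B)$,
\[\E\|\tilde Q^t(y,\cdot)-\tilde Q^{t+L+1}(Y_0,\cdot)\|_1\le C\delta/\gamma(\eps)+C\eps\le C\eps .\]
The triangle inequality gives $\E\|\tilde Q^t(y,\cdot)-\tilde Q^t(y',\cdot)\|_1\le C\eps$.

Given $\F_{K_0}$, the pair $(B,y)$ has the law of $(B_K(Y_0),Y_1)$. By \eqref{eq:noreturn}, removing the killing has a negligible effect.
\end{proof}

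\subsection{From the chain to the cycles}

\begin{proposition}\label{prop:onescale}
Under \eqref{eq:range}, we have $\E\Delta_K\le C\eps$ for every $\rho$.
\end{proposition}

\begin{proof}
For a signed measure $\mu$ on $[n]$, define the $\F_{K_0}$-measurable seminorm
\[\|\mu\|_*=\sum_b\Big|\mu(S(b))-\frac{|b|}{|\hat b|}\mu(S(\hat b))\Big|\le2\sum_b|\mu(S(b))|.\]
Let $t$ be given by Proposition~\ref{prop:forget}. Summing the columns of $Q^t$ and using the triangle inequality,
\begin{equation}\label{eq:columns}
\E\|Q^t(\cdot,X)\|_*\le\E\|Q^t(y,\cdot)-Q^t(y',\cdot)\|_1\le C\eps .
\end{equation}

Let $T=\lceil e^{\ell^{10}}\rceil$, and let $Z_s$ be the Dirac mass at $Y_s$ minus $Q^t(\cdot,Y_{s+t})$. The reversed chain has the transposed kernel, so $Z_s$ is centred given $\F_{K_0}$ and $(Y_u)_{u\ge s+t}$. For each $b$, the variables $Z_s(S(b))$ are therefore orthogonal at lags $t$ and more. Hence
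\[\E\Big[\Big|\frac1T\sum_{s<T}Z_s(S(b))\Big|\ \Big|\ \F_{K_0}\Big]\le\min\Big(C\sqrt{t/T},\ \frac{2|b|}n\Big).\]
Use the first bound for the blocks with $|b|\ge K/M$, of which there are at most $nM/K\le e^{3\ell^9}$. Use the second bound and Lemma~\ref{lem:blocks}(1) for the others. This shows that $\E\|T^{-1}\sum_{s<T}Z_s\|_*$ is negligible. By \eqref{eq:columns}, the empirical measure of $Y_0,\dots,Y_{T-1}$ has expected seminorm at most $C\eps$.

We have $K_0\le n\exp(-C_1\log^3T)$. By Proposition~\ref{prop:return}, the points $X_0,\dots,X_T$ lie in distinct $K_0$-blocks with probability at least $1-1/T$. So the same bound holds for the empirical measure of $X_0,\dots,X_{T-1}$.

The uniform measure $\mu_X$ on the cycle of $X$ is the average of these empirical measures over all starting points on the cycle. By convexity, $\E\|\mu_X\|_*\le C\eps$. Finally, each cycle satisfies $|\mathcal C\cap S(b)|=|\mathcal C\cap b|$, so $\E\|\mu_X\|_*=\E\Delta_K$.
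\end{proof}

We now use the uniformity in $\rho$ to reach all scales.

\begin{proposition}\label{prop:allscales}
Let $m=\min(K,n/K)\ge2$. Then $\E\Delta_K\le C\exp(-(\log m)^{1/32})$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Put $\ell=(\log m)^{1/32}$ and $N=Ke^{2\ell^9}\le n$. Let $D$ be an $N$-block with content $\tau$. The permutation induced by $S$ on $D$ is $\rho_D\circ\tau$, where $\rho_D$ is determined by $\F_N$ and the other contents. So conditionally on those data, it is an instance of our setting, of size $|D|$.

The quantity $\Delta_K$ is the average, with weights $|D|/n$, of the same quantity for these induced permutations. If $|D|\ge Ke^{\ell^9}$, then \eqref{eq:range} holds with $|D|$ in place of $n$, and Proposition~\ref{prop:onescale} gives the bound $Ce^{-\ell}$. By Lemma~\ref{lem:blocks}(1), the remaining blocks have expected total weight at most $Ce^{-\ell^9/2}$.
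\end{proof}

Given a large $a$ and $n\ge4a^2$, let $K^-$ and $K^+$ be the smallest and largest powers of two in $[a,n/a]$. Summing over powers of two,
\begin{equation}\label{eq:sum}
\sum_{K^-<K\le K^+}\E\Delta_K\le\eta(a):=C\exp(-(\log a)^{1/33}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
We may assume that $\eps$ is small and $\eps n>1$. Put $a=(8\eps)^{-1/3}$. Let $d_K$ be the proportion of $B_K(X)$ occupied by the cycle of $X$. In the definition of $\Delta_K$, keep only the terms with $\mathcal C\cap b\ne\emptyset$. This gives
\[\E|1-d_K/d_{K/2}|\le\E\Delta_K.\]
By \eqref{eq:sum}, the sum of $|1-d_K/d_{K/2}|$ over these scales is at most $1/2$ with probability at least $1-2\eta(a)$. In that case
\[d_{K^+}\ge d_{K^-}/2\ge1/(2K^-)\ge1/(4a).\]
By Lemma~\ref{lem:blocks}(1), $|B_{K^+}(X)|\ge n/(2a^2)$ with probability at least $1-Ca^{-1/2}$. When both events hold, the cycle of $X$ has length at least $n/(8a^3)=\eps n$.
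\end{proof}

\section{The Poisson--Dirichlet law}\label{sec:PD}

Theorem~\ref{thm:PD} follows from \eqref{eq:sum} and the next proposition.

\begin{proposition}\label{prop:uniform}
Fix $K$. Conditionally on $|B_K(X)|=m$, the permutation induced by $S$ on $B_K(X)$ converges in law to the uniform law on $\perms_m$, as $n\to\infty$.
\end{proposition}

Here $m$ is any size that has positive limiting probability along the subsequence considered. The induced permutation is $\pi=\rho_B\circ\tau$. The content $\tau$ is independent of $\rho_B$, which describes the connections outside the block. We will show that $\tau$ is asymptotically independent of $\pi$ as well.

\begin{lemma}\label{lem:transitive}
For $i\ne r$ and $j\ne s$ in $[m]$, some separable permutation maps $i$ to $j$ and $r$ to $s$.
\end{lemma}

\begin{proof}
Suppose a corner of the $m\times m$ grid has no prescribed point in its row or its column. Put a point there and use induction on $m$. Otherwise both extreme columns or both extreme rows are occupied. By symmetry we may assume $i=1$, $r=m$ and $j<s$. Take the direct sum of suitable cyclic rotations of sizes $j$ and $m-j$. Rotations are skew sums of two identities, so they are separable.
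\end{proof}

\subsection{A limiting object}
Draw each cycle $\mathcal C$ as a circle of length $|\mathcal C|/n$, with a uniformly chosen origin, and rank the circles by length. Let $\omega(x)$ be the location of $x\in[n]$ on these circles. Let $W_n$ be the conditional law, given this picture and the tree, of the following data:
\begin{itemize}
\item the sequence $(\omega(X+d))_{d\in\mathbb Z}$;
\item for each integer $K$, the size of $B_K(X)$, the rank of $X$ in it, and its content viewed as a permutation.
\end{itemize}

By Theorem~\ref{thm:macro}, we can pass to a subsequence along which the circles and $W_n$ converge jointly in law. The limit is a countable union $\Omega$ of circles of total length $1$, together with a probability measure $W$. Under $W$, each $\omega(X+d)$ has Lebesgue law on $\Omega$.

A \emph{sample at level $K$} is the triple $(m,\tau,(y_1,\dots,y_m))$ under $W$, consisting of the size, the content and the locations of the points of $B_K(X)$. The conditional law of each $y_i$ given $(\Omega,W)$ is absolutely continuous.

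The points $y_i$ are almost surely distinct. Otherwise, with probability bounded below, some path from an exit of the block to an entrance would have length $o(n)$. The content is independent of this path, and closes it into a cycle with probability at least $c_K>0$. This contradicts Theorem~\ref{thm:macro}. Consequently the limit of $\pi$ is determined by the cyclic orders of the $y_i$ on their circles.

For $\beta\in\perms_m$, define $\Omega^\beta$ as follows. Cut $\Omega$ at $y_1,\dots,y_m$, and attach the arc arriving at $y_i$ to the arc leaving $y_{\tau^{-1}\beta(i)}$. Call the junction $y_i$ again. The spaces $\Omega$ and $\Omega^\beta$ agree off finitely many points, so $W$ is defined on both.

\begin{lemma}\label{lem:reglue}
If $\beta$ is an independent copy of $\sigma_m$, then $(\Omega^\beta,W,(y_i),\beta)$ has the law of $(\Omega,W,(y_i),\tau)$, up to rotating and reordering the circles.
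\end{lemma}

\begin{proof}
For finite $n$, resampling the content of $B_K(X)$ preserves the joint law of the tree and the block. It acts on the cycles by the cutting and gluing just described. After transport by this operation, each finite-dimensional marginal of $W_n$ changes by $O(1/n)$ in total variation. The operation is a piecewise translation. In the limit it is continuous off finitely many points, which the marginals of $W$ do not charge. So the identity in law passes to the limit.
\end{proof}

\subsection{Kernels are constant on blocks}
By a \emph{kernel} we mean the conditional law under $W$, given $\omega(X)=y$, of finitely many of the other data, possibly restricted to an event concerning the blocks.

\begin{lemma}\label{lem:constant}
Let $k$ be a kernel, and consider a sample at any level. Almost surely, for each separable $\beta\in\perms_m$ and each $i$, the measures $k(y_i,\cdot)$ and $k(y_{\tau^{-1}\beta(i)},\cdot)$ agree outside the set where some location equals a point $y_r$ with $\beta(r)\ne\tau(r)$.
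\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, at almost every $y\in\Omega$, the averages of $k$ over short arcs on either side of $y$ converge weakly to $k(y,\cdot)$. So this holds at every $y_i$.

Each separable $\beta$ has positive probability. By Lemma~\ref{lem:reglue}, the two one-sided limits at $y_i$ also agree in $\Omega^\beta$. These are taken along the old arc arriving at $y_i$ and the old arc leaving $y_{\tau^{-1}\beta(i)}$. Now test against continuous functions that vanish whenever a location is near a point whose gluing has changed. Such functions are continuous for both topologies, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:diffuse}
For $d\ne0$, let $k_d(y,\cdot)$ be the law of $\omega(X+d)$ given $\omega(X)=y$. Almost surely, it has no atoms for almost every $y$.
\end{lemma}

\begin{proof}
Take a sample at a large level $K'$, and let $i,i'\ne r$. Lemma~\ref{lem:transitive} gives a separable $\beta$ with $\beta(r)=\tau(r)$ and $\beta(i)=\tau(i')$. By Lemma~\ref{lem:constant},
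\[k_d(y_i,\{y_r\})=k_d(y_{i'},\{y_r\})=:u_r.\]
For $m\ge2$ we have $u_r\le k_d(y_1,\{y_r\})+k_d(y_2,\{y_r\})$, so $\sum_ru_r\le2$. Since $X$ is uniform in its block,
\[\E\int_\Omega\sum_xk_d(y,\{x\})^2\,dy=\E\,k_d(\omega(X),\{\omega(X+d)\})\le\E\frac{2+|d|}m .\]
By Lemma~\ref{lem:blocks}(1), the right side tends to $0$ as $K'\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Fix $K$ and $m\ge2$. For $i\le m$, let $\kappa_i(y,\cdot)$ be the kernel of $(\tau,(y_j)_{j\ne i})$, restricted to the event that $B_K(X)$ has size $m$ and that $X$ is its $i$-th point. Put $\kappa(y)=(\kappa_i(y,\cdot))_{i\le m}$. The law of the sample, restricted to size $m$, is
\begin{equation}\label{eq:disint}
m\,dy_i\,\kappa_i(y_i,\cdot)\qquad\text{for each }i\le m.
\end{equation}

By Lemma~\ref{lem:diffuse}, these kernels give no mass to the exceptional sets in Lemma~\ref{lem:constant}. Hence $\kappa(y_1)=\dots=\kappa(y_m)$ almost surely. Call this common value $\kappa$. Given $(\Omega,W,\kappa)$, formula \eqref{eq:disint} shows that each $y_i$ is independent of $(\tau,(y_j)_{j\ne i})$. So $y_1,\dots,y_m,\tau$ are conditionally independent.

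Let $P(y_1)$ be the conditional law of $\tau$ given $(\Omega,W,\kappa)$. The function $P$ on $\Omega$ is defined from $W$ alone, without reference to the gluing. Almost surely $P(y_1)$ is the limit of the averages of $P$ along the arc arriving at $y_1$. So it is unchanged when $\Omega$ is replaced by $\Omega^\beta$. By Lemma~\ref{lem:reglue}, $\tau$ is then independent of $P(y_1)$. Since $P(y_1)$ is also the conditional law of $\tau$ given $P(y_1)$, it is almost surely the law of $\sigma_m$. Therefore $\tau$ is independent of $(\Omega,W,(y_i))$, and in particular of $\pi$.

In the limit, $\pi=\rho_B\circ\tau$, and $\tau$ is independent both of $\rho_B$ and of $\pi$. Conditioning on $\tau=\beta$ shows that $\rho_B\circ\beta$ has the law of $\pi$, for every separable $\beta$. The identity and the adjacent transpositions are separable, and they generate $\perms_m$. So $\rho_B$ and $\pi$ are uniform. The same limit is obtained along every subsequence.
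\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
(1) By Lemma~\ref{lem:blocks}(1), the points $X+1,\dots,X+k$ lie in $B_K(X)$ with probability tending to $1$ as $K\to\infty$, uniformly in $n\ge K$. The rank of $X$ in its block is uniform and independent of $\pi$. A uniform permutation induces a uniform permutation on any subset. So Proposition~\ref{prop:uniform} gives the claim.

(2) For $I\subset[n]$, let $v(I)=(|\mathcal C\cap I|/|I|)_{\mathcal C}$. By definition,
\[\E\|v(B_K(X))-v(B_{K/2}(X))\|_1=\E\Delta_K.\]
So \eqref{eq:sum} gives
\begin{equation}\label{eq:v}
\E\|v(B_{K^-}(X))-v(B_{K^+}(X))\|_1\le\eta(a).
\end{equation}
Fix $a$ and let $I_n=\{X+1,\dots,X+K_n\}$. Since $K_n=o(n)$, we have $I_n\subset B_{K^+}(X)$ with probability tending to $1$. Since $K_n\to\infty$, the vector $v(I_n)$ is within $o(1)$ of the average of $v(B_{K^-}(x))$ over $x\in I_n$. Apply \eqref{eq:v} at each point of $I_n$, and once more at $X$. This gives
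\[\limsup_n\E\|v(I_n)-v(B_{K^-}(X))\|_1\le2\eta(a).\]
By Proposition~\ref{prop:uniform}, the ranked entries of $v(B_{K^-}(X))$ are asymptotically the normalized cycle lengths of a uniform permutation of size $|B_{K^-}(X)|$. This size tends to infinity in probability as $a\to\infty$, while $\eta(a)\to0$. The classical convergence to $\PD$ \cite{ABT} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
If the claim fails, then along a subsequence $\Prob(\lambda_k(n)<\eps_nn)$ is bounded below, for some $\eps_n\to0$. Take $K_n=\lceil\max(n\sqrt{\eps_n},\sqrt n)\rceil$. On this event, the $k$-th largest entry of $v(I_n)$ is at most $\sqrt{\eps_n}$. This contradicts Theorem~\ref{thm:PD}(2), since all entries of a $\PD$ sequence are positive.
\end{proof}

\end{document}
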